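\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Domains with $C^1$ boundary]{Bounded domains with $C^1$ boundary are neither products nor polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded domain in $\Cb^n$, $n\geq 2$, with $C^1$ boundary has no proper holomorphic map onto a product of complex manifolds, a holomorphic fiber bundle, an analytic polyhedron, or a bounded symmetric domain other than the ball. Nor is it the image of a product, a polyhedron, or such a symmetric domain under a finite holomorphic map. The domain is not assumed to be pseudoconvex, and the factors of the product are arbitrary.
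\end{abstract}

\maketitle

\section{Introduction}

The ball and the bidisk are not biholomorphic. A basic problem suggested by this theorem of Poincar\'e and Cartan is to decide whether the corners of a product, or of a polyhedron, can ever be removed by a holomorphic map. For sufficiently smooth boundaries they cannot. Following work of Remmert and Stein~\cite{RS} and Rischel~\cite{Ri}, Huckleberry and Ormsby proved:

\begin{theorem}\cite{HO}\label{thm:HO}
A bounded domain in $\Cb^n$ with smooth boundary has no proper holomorphic map onto the total space of a holomorphic fiber bundle whose base and fiber have positive dimension.
\end{theorem}

There is a parallel result for the following class of domains.

\begin{definition}
Let $f_1,\dots,f_J$ be non-constant holomorphic functions on a domain $\mathcal U\subset\Cb^n$. A connected component of $\{\abs{f_1}<1,\dots,\abs{f_J}<1\}$ which is relatively compact in $\mathcal U$ is an \emph{analytic polyhedron}.
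\end{definition}

\begin{theorem}\cite{He}\label{thm:Henkin}
An analytic polyhedron in $\Cb^n$, $n\geq2$, is not biholomorphic to a strongly pseudoconvex domain.
\end{theorem}

Pinchuk~\cite{Pi} distinguished pseudoconvex domains with smooth boundary from those with piecewise smooth boundary. Recent results of this kind, obtained with the squeezing function, are in~\cite{BBG,PW}. These arguments apply to $C^2$ boundaries because a bounded domain with $C^2$ boundary has an open set of strongly pseudoconvex boundary points. Below $C^2$, the closest result we know is due to Zimmer:

\begin{theorem}\cite[Corollary 1.2]{Z2}\label{thm:Z}
If a bounded symmetric domain is biholomorphic to a bounded domain with $C^{1,1}$ boundary, then it is biholomorphic to the ball.
\end{theorem}

The polydisk has Lipschitz boundary, so the natural threshold in all three theorems is $C^1$. As far as we know this case has remained open, and the purpose of this paper is to settle it. From now on $n\geq2$, and manifolds are connected. A holomorphic map is \emph{finite} if it is proper with finite fibers. A proper holomorphic map defined on a domain in a Stein manifold is always finite.

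\begin{theorem}\label{thm:product}
Suppose $\Omega\subset\Cb^n$ is a bounded domain with $C^1$ boundary, and $X,Y$ are complex manifolds of positive dimension with $\dim X+\dim Y=n$. Then:
\begin{enumerate}
\item there is no finite holomorphic map $X\times Y\to\Omega$,
\item if $X\times Y\to Z$ is a holomorphic covering, there is no proper holomorphic map $\Omega\to Z$.
\end{enumerate}
\end{theorem}

In particular neither $\Omega$ nor its universal cover is a product.

\begin{corollary}\label{cor:bundle}
Theorem~\ref{thm:HO} holds for bounded domains with $C^1$ boundary.
\end{corollary}

The next theorem needs no genericity assumption on the defining functions.

\begin{theorem}\label{thm:poly}
Suppose $\Omega\subset\Cb^n$ is a bounded domain with $C^1$ boundary and $D\subset\Cb^n$ is an analytic polyhedron. Then there is no proper holomorphic map $D\to\Omega$ or $\Omega\to D$.
\end{theorem}

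\begin{theorem}\label{thm:sym}
Suppose $\Omega\subset\Cb^n$ is a bounded domain with $C^1$ boundary and $D\subset\Cb^n$ is a bounded symmetric domain. If there is a proper holomorphic map $D\to\Omega$ or $\Omega\to D$, then $D$ is biholomorphic to the ball.
\end{theorem}

\begin{remark}
Boundedness is needed, as $\Delta\times\Cb$ shows. In a compact complex manifold a smoothly bounded Stein domain can be a product~\cite{Oh}. Finiteness is needed in Theorem~\ref{thm:product}(1), since $\mathbb P^1\times\Delta$ maps properly onto a slice of the ball in $\Cb^2$. Our theorems do not cover the curved corners treated in~\cite{Pi}.
\end{remark}

\subsection{Outline of the proofs}

Consider a finite map $F:\Delta^2\to\Omega\subset\Cb^2$. As in~\cite{RS}, the limits of its slices form two families of analytic disks in $\partial\Omega$. We call them faces. In the $C^2$ case one finds a point of $\partial\Omega$ which the faces cannot reach. Here we use their interaction instead.

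First, the complex tangent hyperplane of $\partial\Omega$ varies holomorphically along each face. For smooth pseudoconvex boundaries this is classical, see~\cite{BF}. In Section~\ref{sec:disks} we prove it for $C^1$ boundaries, with a duality argument of the kind used for extremal disks~\cite{Le,Po}. When $\Omega$ is not pseudoconvex the product structure supplies the missing step (Section~\ref{sec:product}).

Second, the hyperplane is a continuous function of the boundary point, so the two families determine the same hyperplane on the torus $\Tb^2$. One then expects it to extend holomorphically into $\Delta^2$, as in the boundary cross theorem~\cite{PN}. The extension would contain the images of both $\partial F/\partial z$ and $\partial F/\partial w$, which is impossible. In Section~\ref{sec:torus} we replace this extension by an average over $\Tb^2$, weighted by high powers of a peak function.

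To treat maps in both directions at once, we append auxiliary bounded functions and work in a larger Euclidean space (Section~\ref{sec:embed}). For this device, and for coordinates at a corner of a polyhedron, compare~\cite[Sections 3 and 7]{Z1}.

\subsection{Notation}

\begin{itemize}
\item $\Delta$ is the unit disk, $\Tb=\partial\Delta$, and integrals over $\Tb$ use normalized arc length. The facts we need about Hardy spaces are in~\cite{Ga}.
\item $\Omega=\{\rho<0\}\subset\Cb^n$ is always a bounded domain, with $\rho$ a $C^1$ defining function. We write $\nu=\partial\rho$, so that $\nu(\zeta)$ is a complex linear functional and $d\rho=2\Real\nu$.
\item If $G$ is bounded and holomorphic on $\Delta\times Y$, then for a.e.\ $\xi\in\Tb$ the maps $G(r\xi,\cdot)$ converge locally uniformly as $r\to1$, by the theorems of Fatou and Vitali. The limit is denoted $G(\xi,\cdot)$.
\item If $g$ is bounded and holomorphic on $\Delta^2$, the limits of $g(\xi,r\eta)$, $g(r\xi,\eta)$ and $g(r\xi,r\eta)$ exist and agree a.e.\ on $\Tb^2$, since each is the $L^2$ boundary function. They are denoted $g(\xi,\eta)$.
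\end{itemize}

\section{Analytic disks in a $C^1$ boundary}\label{sec:disks}

A \emph{chart} is a pair $(B,e)$, where $B\subset\Cb^n$ is a bounded convex open set, $\Omega\cap B$ is simply connected, and $e\neq0$ is a vector with $\Real\nu(\zeta)e\geq c>0$ on $\partial\Omega\cap B$. Every point of $\overline\Omega$ lies in a chart. Fix a chart and set
\[
s(\zeta)=\frac{\nu(\zeta)}{\nu(\zeta)e},\qquad \zeta\in\partial\Omega\cap B.
\]
Then $s$ is bounded and continuous, and $s(\zeta)e=1$.

\begin{definition}
A point $q\in\partial\Omega\cap B$ is an \emph{extension point} if it has a connected neighborhood $B'\subset B$ such that every holomorphic function on $\Omega\cap B$ agrees on $\Omega\cap B'$ with a holomorphic function on $B'$.
\end{definition}

If $\Omega$ is pseudoconvex, then $\Omega\cap B$ is a domain of holomorphy and there are no extension points.

\begin{lemma}\label{lem:dichotomy}
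Let $\varphi$ be holomorphic near $\overline\Delta$ with values in $\partial\Omega\cap B$. If some point of $\varphi(\Delta)$ is not an extension point, then $s\circ\varphi|_{\Tb}$ extends holomorphically to $\Delta$.
\end{lemma}

\begin{proof}
We may assume that $q=\varphi(0)$ is not an extension point. We claim that there is no polynomial map $\psi:\Cb\to\Cb^n$ with $\psi(0)=0$ and $\Real\nu(\varphi)\psi<0$ on $\Tb$.

Suppose there is. Choose $\tau_0>0$ with $\Real\nu(\varphi)(\psi-\tau_0e)<0$ on $\overline\Delta$. Since $\rho$ is $C^1$, for a small $t>0$ the maps $\varphi+t(\psi-\tau e)$ send $\Tb$ into $\Omega\cap B$ for all $\tau\in[0,\tau_0]$, and send $\overline\Delta$ into $\Omega\cap B$ for $\tau=\tau_0$. We may also assume $q-t\tau e\in\Omega\cap B$ for $0<\tau\leq\tau_0$. For $u$ holomorphic on $\Omega\cap B$ put
\[
\wt u(q+v)=\int_{\Tb}u\big(\varphi(\xi)+t\psi(\xi)+v\big)\,d\xi .
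\]
This is holomorphic on a neighborhood of the segment $[q,q-t\tau_0e]$ which does not depend on $u$. It equals $u$ near $q-t\tau_0e$ by the mean value property, and hence near every point of the segment other than $q$. As $q$ has arbitrarily small neighborhoods $B'$ with $\Omega\cap B'$ connected, $q$ is an extension point. This proves the claim.

By the claim and the Hahn--Banach theorem, there is a probability measure $\mu$ on $\Tb$ with $\int\xi^k\nu(\varphi(\xi))\,d\mu=0$ for all $k\geq1$. By the F.\ and M.\ Riesz theorem, $\nu(\varphi)\,d\mu=A\,d\xi$ for a non-zero covector valued $A\in H^1$. We have $\norm A\leq C\Real(Ae)$ on $\Tb$, hence on $\Delta$. So $\Real(Ae)>0$ on $\Delta$, and $A/(Ae)$ is a bounded holomorphic function with boundary values $s\circ\varphi$.
\end{proof}

\begin{proposition}\label{prop:conormal}
Let $\varphi$ be a holomorphic map from a complex manifold into $\partial\Omega\cap B$. Suppose $s\circ\varphi$ is holomorphic near every point which $\varphi$ sends to an extension point. Then $s\circ\varphi$ is holomorphic. In particular, this always holds when $\Omega$ is pseudoconvex.
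\end{proposition}

\begin{proof}
Take a closed disk in a coordinate line. Either Lemma~\ref{lem:dichotomy} applies to it, or $s\circ\varphi$ is holomorphic in its interior by hypothesis. In both cases $\oint s(\varphi(w))\,dw=0$ along its boundary. By Morera's theorem for circles, $s\circ\varphi$ is separately holomorphic. It is also continuous, so it is holomorphic.
\end{proof}

\section{Passing to a larger space}\label{sec:embed}

Let $M$ be a complex $n$-manifold. By a \emph{correspondence} we mean a closed connected $n$-dimensional submanifold $W\subset M\times\Omega$ whose projections $\pi:W\to M$ and $F:W\to\Omega$ satisfy:
\begin{itemize}
\item $\pi$ is proper,
\item $F$ is either finite or a covering.
\end{itemize}
The fibers of $\pi$ are compact analytic subsets of $\Omega$, so $\pi$ is a finite branched covering. In both cases $F$ has the following property:
\begin{equation}\label{eq:paths}
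\text{if $\gamma:[0,1)\to W$ is a path and $F\circ\gamma$ converges in $\Omega$, then $\gamma$ converges.}
\end{equation}
Let $\Lambda\subset M$ be the image under $\pi$ of the critical set of $F$. It is a proper analytic subset.

\begin{lemma}\label{lem:code}
Let $W$ be a correspondence and $d\in H^\infty(\Omega)$, $d\not\equiv0$. There are a bounded holomorphic map $G:M\to\Cb^m$ and a polynomial $\delta$ with $\delta\circ G\not\equiv0$ having the following property. For each $Q\in\overline{G(M)}$ with $\delta(Q)\neq0$ there are a ball $U$ centered at $Q$, a chart $(B,e)$, and a holomorphic map $\beta:U\to B$ with bounded derivative such that, writing $O=G^{-1}(U)$ and $f=\beta\circ G:O\to B$,
\begin{enumerate}
\item $\sigma(x):=(x,f(x))\in W$ for $x\in O$, and $\sigma(O)$ is open and closed in $\pi^{-1}(O)$,
\item $\abs{d\circ f}$ is bounded away from zero,
\item $df$ is invertible on $O\setminus\Lambda$.
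\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in M$ let $\zeta_1,\dots,\zeta_k\in\Omega$ be the points of $W$ over $x$, with multiplicity. Choose a linear functional $\ell$ which takes $k$ distinct values on some fiber. Let $G(x)$ list the coefficients of
\[
p(T)=\prod_j(T-\ell\zeta_j),\qquad R(T)=\sum_j\zeta_j\prod_{i\neq j}(T-\ell\zeta_i),
\]
followed by the number $\prod_jd(\zeta_j)$. These symmetric expressions are bounded and holomorphic on $M$. A point $Z\in\Cb^m$ determines polynomials $p_Z$ and $R_Z$. Put $\delta(Z)=Z_m\disc(p_Z)$.

If $\delta(Q)\neq0$, choose a simple root $T(Z)$ of $p_Z$, holomorphic near $Q$, and set $\beta(Z)=R_Z(T(Z))/p_Z'(T(Z))$. When $Z=G(x)$, this is the point $\zeta_j$ with $\ell\zeta_j=T(Z)$. So $\beta(Q)\in\overline\Omega$. Take a chart containing $\beta(Q)$ and shrink $U$. Then (1) holds because the roots are simple, (2) holds because $\abs{Z_m}$ is bounded below on $U$, and (3) holds because $f=F\circ\sigma$ and $\sigma$ is locally biholomorphic.
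\end{proof}

\begin{lemma}\label{lem:peak}
Let $K\subset\Cb^m$ be compact and let $\delta$ be a polynomial which does not vanish identically on $K$. If $Q$ maximizes $\abs{\delta(Z)}e^{\norm Z^2}$ on $K$, then $\delta(Q)\neq0$ and there is an entire function $P$ with
\begin{equation}\label{eq:peak}
P(Q)=1,\qquad \abs{P(Z)}\leq e^{-\norm{Z-Q}^2}\ \text{ for } Z\in K.
\end{equation}
\end{lemma}

\begin{proof}
Take $P(Z)=\delta(Z)\delta(Q)^{-1}\exp(2\langle Z-Q,Q\rangle)$.
\end{proof}

\section{Averages over the torus}\label{sec:torus}

\subsection{A mean value estimate}

\begin{lemma}\label{lem:mean}
Let $\chi:\Cb^m\to[0,1]$ be smooth with compact support and let $R>0$. There is $C=C(\chi,R)$ with the following property. Suppose $g:\Delta\to\Cb^m$ is holomorphic with $\norm g\leq R$, and $u$ is holomorphic on $\{\chi\circ g>0\}$ with $\abs u\leq\epsilon$ on $\{0<\chi\circ g<1\}$. Then $v=(\chi\circ g)u$, extended by zero, satisfies
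\[
\Big|v(0)-\int_{\Tb}v(r\xi)\,d\xi\Big|\leq C\epsilon\qquad(0<r<1).
\]
\end{lemma}

\begin{proof}
Choose $C_0>0$ so that $4\chi+C_0\norm Z^2$ is plurisubharmonic, and let $h=\Real u+\epsilon(4\chi\circ g-2)$. Define $\Phi$ to be $h$ where $\chi\circ g=1$, to be $\max(h,0)$ where $0<\chi\circ g<1$, and to be $0$ elsewhere. Then $\Phi=h$ on $\{\chi\circ g>3/4\}$ and $\Phi=0$ on $\{\chi\circ g<1/4\}$. So $\Phi+\epsilon C_0\norm g^2$ is subharmonic on $\Delta$. Since $\abs{\Phi-\Real v}\leq4\epsilon$, we get
\[
\Real v(0)\leq\int_{\Tb}\Real v(r\xi)\,d\xi+(8+C_0R^2)\epsilon.
\]
Now multiply $u$ by unimodular constants.
\end{proof}

\subsection{Two families of faces}

Fix a compact set $K\subset\Cb^m$, a point $Q\in K$, and an entire function $P$ satisfying~\eqref{eq:peak}. Fix also a ball $U$ centered at $Q$, a chart $(B,e)$, and a holomorphic map $\beta:U\to B$ with bounded derivative. Put
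\[
S=\beta^{-1}(\partial\Omega),\qquad \wh s=s\circ\beta\ \text{ on }S.
\]
Choose a smooth $\chi:\Cb^m\to[0,1]$ with compact support in $U$ and equal to $1$ near $Q$. There is $\theta\in(0,1)$ with $\abs P\leq\theta$ on $K\cap\{\chi<1\}$. The covector valued function
\[
b_N=\chi P^N\wh s,
\]
extended by zero outside $U$, is continuous on the closed set $S\cup(\Cb^m\setminus U)$. It is bounded on the part of this set lying in $K$, uniformly in $N$.

\begin{definition}
A holomorphic map $\Gamma$ from a complex manifold to $\Cb^m$ is a \emph{face} if it maps $\Gamma^{-1}(U)$ into $S$ and $\wh s\circ\Gamma$ is holomorphic on $\Gamma^{-1}(U)$. A holomorphic map $g:\Delta^2\to K$ is \emph{admissible} if $g(\xi,\cdot)$ and $g(\cdot,\eta)$ are faces for a.e.\ $\xi,\eta\in\Tb$.
\end{definition}

If $\Gamma$ is a face, then $\beta\circ\Gamma$ takes values in $\partial\Omega$ and has complex linear derivative. Hence
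\begin{equation}\label{eq:tangent}
\wh s(\Gamma)\,d\beta(\Gamma)\,d\Gamma=0\quad\text{on }\Gamma^{-1}(U).
\end{equation}

\begin{proposition}\label{prop:core}
Let $g$ be admissible with $p:=\abs{P(g(0,0))}>\theta$, and put
\[
I_N=\iint_{\Tb^2}b_N(g(\xi,\eta))\,d\xi\,d\eta .
\]
The following hold with $C$ independent of $g$ and $N$.
\begin{enumerate}
\item $\abs{I_Ne}\geq p^N-\theta^N$.
\item Let $H:\Delta\to\Cb^m$ be holomorphic with $\norm H\leq1$. Suppose
\[
\wh s(g(\xi,0))\,d\beta(g(\xi,0))\,H(\xi)=0
\]
for a.e.\ $\xi$ with $g(\xi,0)\in U$. Then $\abs{I_N\,d\beta(g(0,0))H(0)}\leq C(\theta/p)^N$. The same is true with the two variables exchanged.
\item $\displaystyle\int_{\Tb}\Big\|I_N-\int_{\Tb}b_N(g(\tau\lambda,\lambda))\,d\lambda\Big\|\,d\tau\leq C\theta^{N/7}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $b=b_N\circ g$. On $\Tb^2$ we have $be=\chi(g)P(g)^N$, which differs from $P(g)^N$ by at most $\theta^N$. This gives (1).

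Let $g(\xi,\cdot)$ be a face and let $h\in H^\infty(\Delta)$ with $\abs h\leq1$. Apply Lemma~\ref{lem:mean} to $g(\xi,\cdot)$ and the components of $h\cdot(P^N\wh s)\circ g(\xi,\cdot)$, and let $r\to1$. For a.e.\ $\xi$ we obtain
\begin{equation}\label{eq:A}
\int_{\Tb}b(\xi,\eta)h(\eta)\,d\eta=b(\xi,0)h(0)+O(\theta^N).
\end{equation}
The same holds with the variables exchanged.

For (2), put $V(z)=(\chi P^Nd\beta)(g(z,0))\,H(z)$, extended by zero. It is bounded uniformly in $N$. Apply Lemma~\ref{lem:mean} to the map $z\mapsto(g(z,\eta),g(z,0))\in\Cb^{2m}$, with cutoff $\chi(Z)\chi(Z')$. Where this cutoff is less than $1$, one of the two factors $P^N$ has modulus at most $\theta^N$. So for a.e.\ $\eta$,
\begin{equation}\label{eq:B}
\int_{\Tb}b(\xi,\eta)V(\xi)\,d\xi=b(0,\eta)V(0)+O(\theta^N).
\end{equation}
By hypothesis $b(\xi,0)V(\xi)=0$ a.e. Using \eqref{eq:A}, then \eqref{eq:B}, then \eqref{eq:A} in the other variable,
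\begin{align*}
0&=\iint b(\xi,\eta)V(\xi)\,d\xi\,d\eta+O(\theta^N)\\
&=\int b(0,\eta)V(0)\,d\eta+O(\theta^N)=I_NV(0)+O(\theta^N).
\end{align*}
Since $p>\theta$ we have $\chi(g(0,0))=1$, and (2) follows.

For (3), estimate~\eqref{eq:A} with $h(0)=0$ and duality show that the components of $b(\xi,\cdot)$ are within $C\theta^N$ of $H^1$ in $L^1(\Tb)$. Let $b^-(\xi,\cdot)$ be the part of $b(\xi,\cdot)$ with negative frequencies. Kolmogorov's theorem gives $\norm{b^-(\xi,\cdot)}_{L^{1/2}}\leq C\theta^N$, and M.~Riesz's theorem gives $\norm{b^-(\xi,\cdot)}_{L^4}\leq C$. By H\"older's inequality, $\norm{b^-(\xi,\cdot)}_{L^2}\leq C\theta^{N/7}$. The same holds in the other variable. So the Fourier coefficients $\wh b(j,k)$ with $\min(j,k)<0$ have $\ell^2$ norm at most $C\theta^{N/7}$. Finally,
\[
\int_{\Tb} b(\tau\lambda,\lambda)\,d\lambda-I_N=\sum_{j\neq0}\wh b(j,-j)\tau^j. \qedhere
\]
\end{proof}

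\begin{corollary}\label{cor:core}
Let $X,Y,E$ be complex manifolds whose dimensions sum to $n$, where $E$ may be a point. Let $G:X\times Y\times E\to\Cb^m$ be bounded and holomorphic, with $G(X\times Y\times\{c\})\subset K$ for some $c\in E$. Let $a:\Delta\to X$ and $a':\Delta\to Y$ be holomorphic. Suppose that for a.e.\ $\xi\in\Tb$ the maps
\[
\lim_{r\to1}G(a(r\xi),\cdot,\cdot)\quad\text{and}\quad\lim_{r\to1}G(\cdot,a'(r\xi),\cdot)
\]
are faces. If $m_0=(a(0),a'(0),c)$ and $\abs{P(G(m_0))}^2>\theta$, then $d(\beta\circ G)$ is not invertible at $m_0$.
\end{corollary}

\begin{proof}
The map $g(z,w)=G(a(z),a'(w),c)$ is admissible. For a tangent vector $v$ to $Y\times E$ at $(a'(0),c)$, let $H(z)$ be the derivative of $G(a(z),\cdot,\cdot)$ in the direction $v$. It is bounded by the Cauchy estimates. By~\eqref{eq:tangent}, a multiple of $H$ satisfies the hypothesis of Proposition~\ref{prop:core}(2). Tangent vectors to $X$ are handled by exchanging the variables. Thus $I_N\,d(\beta\circ G)_{m_0}=O((\theta/p)^N)$. If the derivative were invertible, Proposition~\ref{prop:core}(1) would give $p^N-\theta^N=O((\theta/p)^N)$. This is false for large $N$, because $p^2>\theta$.
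\end{proof}

\section{Proof of Theorem~\ref{thm:product}}\label{sec:product}

Let $M=X\times Y$. A map as in (1) has a graph which is a correspondence. Given a map as in (2), a component of the fiber product $M\times_Z\Omega$ is a correspondence for which $F$ is a covering. So we assume that a correspondence $W\subset M\times\Omega$ exists and derive a contradiction. Write $\pi=(\pi_X,\pi_Y)$.

\subsection{Functions near an extension point}

This subsection is needed only when $\Omega$ is not pseudoconvex.

\begin{lemma}\label{lem:descent}
There is $d\in H^\infty(\Omega)$, $d\not\equiv0$, with the following property. Let $q$ be an extension point of some chart. Let $\gamma:[0,1)\to W$ be a path with $F\circ\gamma\to q$ and $\inf\abs{d\circ F\circ\gamma}>0$. Let $B'$ be a sufficiently small connected neighborhood of $q$ with $\Omega\cap B'$ connected, and let $W_1$ be the component of $F^{-1}(\Omega\cap B')$ containing $\gamma(r)$ for $r$ near $1$.

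Then for every $u\in H^\infty(W)$ there is a holomorphic function $\wt u$ on $B'$ with $u=\wt u\circ F$ on $W_1$ and $\sup\abs{\wt u}\leq\sup\abs u$.
\end{lemma}

\begin{proof}
If $F$ is a covering, take $d=1$. Since $\Omega\cap B$ is simply connected, $W_1$ lies in a single sheet over it, and $\wt u$ exists by the definition of an extension point.

Suppose $F$ is finite. For $u\in H^\infty(W)$ let $u_*\in H^\infty(\Omega)$ be the sum of $u$ over the fibers, with multiplicity. Let $k$ be the largest number of distinct values taken on one fiber by a function in $H^\infty(W)$, and let $u_0$ attain it. Put
\[
d=\det\big((u_0^{i+j})_*\big)_{0\leq i,j<k}.
\]
If $u_0$ takes fewer than $k$ values on $F^{-1}(\zeta)$, then $d(\zeta)=0$. If it takes $k$ values $c_i$ with total multiplicities $m_i$, then
\begin{equation}\label{eq:hankel}
d(\zeta)=m_1\cdots m_k\prod_{i<j}(c_i-c_j)^2 .
\end{equation}
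So $d\not\equiv0$.

Suppose $d(\zeta)\neq0$. Every $u\in H^\infty(W)$ is constant on the level sets of $u_0$ in $F^{-1}(\zeta)$, since otherwise $u_0+\epsilon u$ would take more than $k$ values there. Hence $u=\sum_{j<k}\alpha_j(\zeta)u_0^j$ on this fiber, where
\[
\sum_j(u_0^{i+j})_*\,\alpha_j=(uu_0^i)_*\qquad(0\leq i<k).
\]
By Cramer's rule each $d\alpha_j$ is the restriction of a function in $H^\infty(\Omega)$. The extension of $d$ does not vanish at $q$. So the $\alpha_j$ extend holomorphically to a neighborhood of $q$ which does not depend on $u$.

Taking $u=u_0^k$ shows that the coefficients of $\prod_i(T-c_i)$ extend. By~\eqref{eq:hankel} the roots remain distinct at $q$, so they are distinct holomorphic functions near $q$. As $W_1$ is connected, $u_0=c\circ F$ on $W_1$ for one of these roots $c$. Now take $\wt u=\sum\alpha_jc^j$.

In both cases $u\mapsto\wt u$ is a homomorphism of algebras, by the identity theorem. If $\abs\lambda>\sup\abs u$, then $u-\lambda$ is invertible in $H^\infty(W)$, so $\wt u$ omits $\lambda$. This gives the bound.
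\end{proof}

\subsection{Choosing two disks}

Apply Lemma~\ref{lem:code} with this $d$, and Lemma~\ref{lem:peak} with $K=\overline{G(M)}$. We obtain the data of Section~\ref{sec:torus}. Since $Q\in K$, we can choose $(x_0,y_0)\in M\setminus\Lambda$ with $\abs{P(G(x_0,y_0))}^2>\theta$. This point lies in $O$, and $df$ is invertible there. In particular $G(\cdot,y_0)$ is an immersion at $x_0$, and $G(x_0,\cdot)$ is an immersion at $y_0$.

Choose a linear map $L:\Cb^m\to\Cb^{\dim X-1}$ such that $L\circ G(\cdot,y_0)$ is a submersion at $x_0$. The irreducible component through $x_0$ of its level set is a closed analytic curve in $X$, on which $G(\cdot,y_0)$ is bounded and non-constant. So the normalization of this curve is covered by $\Delta$. This gives $a:\Delta\to X$ with $a(0)=x_0$.

No path $r\mapsto a(r\xi)$ converges in $X$. Otherwise it would converge in the normalization, and its lift $r\xi$ would converge in $\Delta$. Construct $a':\Delta\to Y$ with $a'(0)=y_0$ in the same way.

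\subsection{The limits are faces}

\begin{lemma}\label{lem:faces}
Suppose $x:[0,1)\to X$ is a path which does not converge in $X$, and $G(x(r),\cdot)\to\Gamma$ locally uniformly on $Y$. Then $\Gamma$ is a face.
\end{lemma}

\begin{proof}
Let $\varphi=\beta\circ\Gamma$ on $\Gamma^{-1}(U)$. For $y_1\in\Gamma^{-1}(U)$ the path $\gamma(r)=\sigma(x(r),y_1)$ is defined for $r$ near $1$, and $F\circ\gamma\to\varphi(y_1)$. By~\eqref{eq:paths}, $\varphi(y_1)\in\partial\Omega$. It remains to show that $s\circ\varphi$ is holomorphic.

Composing $G(x_0,\cdot)$ with a linear map gives a bounded holomorphic map $\lambda:Y\to\Cb^{\dim Y}$ which is locally biholomorphic outside a proper analytic subset. Since $s\circ\varphi$ is continuous, Riemann's extension theorem lets us ignore this subset. By Proposition~\ref{prop:conormal}, it is then enough to prove holomorphy near a point $y_1$ where $\lambda$ is locally biholomorphic and $q=\varphi(y_1)$ is an extension point.

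Assume $\lambda(y_1)=0$, and let $\iota$ be the local inverse of $\lambda$ with $\iota(0)=y_1$, defined on a polydisk of radius $\epsilon$. Expand
\[
G(x,\iota(t))=\sum_\alpha c_\alpha(x)t^\alpha,\qquad \norm{c_\alpha}\leq C\epsilon^{-\abs\alpha}.
\]
Lemma~\ref{lem:code}(2) allows us to apply Lemma~\ref{lem:descent} to $\gamma$ and the components of $c_\alpha\circ\pi_X$ and $\lambda\circ\pi_Y$. We obtain holomorphic maps $\wt c_\alpha$ and $\wt\lambda$ on $B'$. The series $\Phi(\zeta,t)=\sum\wt c_\alpha(\zeta)t^\alpha$ is holomorphic on the product of $B'$ and the polydisk. Taking limits along $\gamma$ gives
\[
\wt\lambda(q)=0,\qquad\Phi(q,t)=\Gamma(\iota(t)).
\]
After shrinking $B'$, we can therefore define, for small $t$,
\[
T_t(\zeta)=\beta\big(\Phi(\zeta,\wt\lambda(\zeta)+t)\big),\qquad\zeta\in B'.
\]
Then $T_t(q)=\varphi(\iota(t))\in\partial\Omega$.

The subset of $W_1$ where $\pi_Y=\iota\circ\wt\lambda\circ F$ is open, closed and non-empty, so it is all of $W_1$. Each $\zeta\in\Omega\cap B'$ is $F(w)$ for some $w\in W_1$. If $\pi(w)=(x,y)$, then $(x,\iota(\lambda(y)+t))\in O$ and
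\[
T_t(\zeta)=f\big(x,\iota(\lambda(y)+t)\big)\in\Omega .
\]
Taking $t=0$ shows that $\pi(W_1)\subset O$. Since $W_1$ is connected and meets $\sigma(O)$, Lemma~\ref{lem:code}(1) gives $W_1\subset\sigma(O)$. So $T_0$ is the identity.

Hence $d(T_t)_q$ is invertible for small $t$. The map $T_t$ sends $\Omega\cap B'$ into $\Omega$ and sends $q$ to $\partial\Omega$. So $d(T_t)_q$ carries the tangent half-space of $\Omega$ at $q$ onto the one at $T_t(q)$. Thus $\nu(\varphi(\iota(t)))$ is a positive multiple of $\nu(q)\,d(T_t)_q^{-1}$, which is holomorphic in $t$. It follows that $s(\varphi(\iota(t)))$ is holomorphic in $t$.
\end{proof}

The lemma also holds with $X$ and $Y$ exchanged. So Corollary~\ref{cor:core}, with $E$ a point, says that $df$ is not invertible at $(x_0,y_0)$. This contradiction proves Theorem~\ref{thm:product}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:bundle}]
Suppose $\Omega\to Z$ is proper and onto, where $Z$ is a bundle with fiber $Y$. The map is finite, so $\dim Z=n$. The elementary symmetric functions of its fibers give a bounded injective holomorphic map from $Z$ to a Euclidean space. Hence $Y$ is Kobayashi hyperbolic. By a theorem of Royden~\cite{Ro}, a holomorphic fiber bundle with hyperbolic fiber and simply connected base is trivial. So $Z$ is covered by a product, contrary to Theorem~\ref{thm:product}(2).
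\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}

\subsection{Finding a corner}

\begin{lemma}\label{lem:corner}
Let $D\subset\Cb^n$ be an analytic polyhedron. Near some $p\in\partial D$ there are holomorphic coordinates $t$ in which $p=(1,1,0,\dots,0)$ and $D=\{\abs{t_1}<1,\abs{t_2}<1\}$.
\end{lemma}

\begin{proof}
Call $i$ and $j$ \emph{equivalent} if $df_i\wedge df_j\equiv0$. Choose a holomorphic function $\psi\not\equiv0$ on $\mathcal U$ which vanishes on the zero set of each $df_i$, and on the zero set of $df_i\wedge df_j$ for each inequivalent pair. For such a pair,
\[
E_{ij}=\{\abs{f_i}=\abs{f_j}=1,\ \psi\neq0\}
\]
is a real analytic manifold of real codimension two. For each $k$ and each component of some $E_{ij}$ on which $\abs{f_k}\not\equiv1$, take the subset of that component where $\abs{f_k}=1$. Let $\mathcal B$ be the union of these subsets. It is a countable union of real analytic submanifolds of codimension at least three.

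By Sard's theorem, some complex affine $2$-plane $\Pi$ meets $D\setminus\{\psi=0\}$ and is transverse to all these submanifolds. Then $\mathcal B\cap\Pi$ is a countable union of points and real analytic arcs, so it is locally pluripolar in $\Pi$. By Josefson's theorem~\cite{Jo}, it lies in $\{v=-\infty\}$ for some plurisubharmonic $v\not\equiv-\infty$ on $\Pi$. Let $p$ maximize $v+\log\abs\psi+\norm z^2$ on $A=\overline{D\cap\Pi}$. Then $\psi(p)\neq0$ and $p\notin\mathcal B$. By the maximum principle, $A$ contains no non-constant analytic disk centered at $p$. In particular $p\in\partial D$.

Call $k$ \emph{active} if $\abs{f_k(p)}=1$. Suppose all active indices were equivalent to one active index $i$. Near $p$, the domain $D$ would be a union of local level sets of $f_i$. Also $f_i|_\Pi$ is non-constant near $p$, and hence open. So $A$ would contain the germ at $p$ of the curve $\Pi\cap\{f_i=f_i(p)\}$, which is impossible. Hence there are inequivalent active indices $i,j$.

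Put $r_k=\log\abs{f_k}$. As $p\notin\mathcal B$, each active $r_k$ vanishes on $E_{ij}$ near $p$. So $r_k=\alpha_kr_i+\alpha_k'r_j$ with smooth real coefficients, and $n_k=(\alpha_k(p),\alpha_k'(p))\neq0$. It follows that $d\arg f_k$ does not vanish on $T_pE_{ij}$.

If $k$ and $l$ are active and equivalent, then $f_l$ is locally a function of $f_k$ with non-zero derivative, and it maps an arc of $\Tb$ into $\Tb$. So $\{r_k=0\}=\{r_l=0\}$ near $p$. Since $p\in\overline D$, also $\{r_k<0\}=\{r_l<0\}$. We may therefore keep one active index from each class. The vectors $n_k$ are then pairwise linearly independent.

Because $p\in\overline D$, the $n_k$ lie in a closed half-plane. So there are two of them, which we rename $n_i$ and $n_j$, such that each of the others is a combination of these two with positive coefficients. Expanding again in terms of the new $r_i,r_j$, we have $\alpha_k,\alpha'_k>0$ near $p$ for the other active $k$. Thus near $p$ all the defining inequalities follow from $r_i<0$ and $r_j<0$. Complete $t_1=f_i/f_i(p)$ and $t_2=f_j/f_j(p)$ to a coordinate system. The set $\{\abs{t_1}<1,\abs{t_2}<1\}$ is connected in a suitable neighborhood of $p$, so it coincides with $D$ there.
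\end{proof}

\subsection{Localizing at the corner}

Suppose there is a proper holomorphic map between $D$ and $\Omega$, in either direction. Its graph is a correspondence with $M=D$ and $F$ finite. The polyhedron $D$ is pseudoconvex, and proper maps between equidimensional domains preserve pseudoconvexity in both directions. So $\Omega$ is pseudoconvex. Apply Lemma~\ref{lem:code} with $d=1$ to get $G$ and $\delta$.

Use the coordinates of Lemma~\ref{lem:corner}. For small $\epsilon>0$ let $X=Y=\{t\in\Delta:\abs{t-1}<\epsilon\}$, and let $E\subset\Cb^{n-2}$ be a small ball. Then $X\times Y\times E\subset D$. Choose $c\in E$ so that the slice $\Sigma=X\times Y\times\{c\}$ is not contained in $\Lambda\cup\{\delta\circ G=0\}$.

Let $G'=(G,t_1,t_2)$ and $K=\overline{G'(\Sigma)}\subset\Cb^{m+2}$. Apply Lemma~\ref{lem:peak} to the polynomial $\delta\cdot((1+t_1)(1+t_2)/4)^l$. For large $l$, the last two coordinates of $Q$ are within $\epsilon/4$ of $1$. Take $\beta$ from Lemma~\ref{lem:code}, regarded as independent of $t_1,t_2$. Choose the ball $U\subset\Cb^{m+2}$ about $Q$ so small that $\beta$ is defined and $\abs{t_1-1},\abs{t_2-1}<\epsilon/2$ on $U$.

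Pick $m_0\in\Sigma\setminus\Lambda$ with $\abs{P(G'(m_0))}^2>\theta$. Let $a:\Delta\to X$ and $a':\Delta\to Y$ be Riemann maps with $m_0=(a(0),a'(0),c)$. Suppose $\Gamma=\lim G'(a(r\xi),\cdot,\cdot)$ takes a value in $U$. Then $\lim a(r\xi)$ lies in $\partial X$ and within $\epsilon/2$ of $1$, so it lies in $\Tb$. The corresponding points of $D$ tend to $\partial D$. Since $F$ is proper, $\beta\circ\Gamma$ maps $\Gamma^{-1}(U)$ into $\partial\Omega$. By Proposition~\ref{prop:conormal}, $\Gamma$ is a face. The same argument applies to $a'$. Now Corollary~\ref{cor:core} contradicts Lemma~\ref{lem:code}(3). \qed

\section{Proof of Theorem~\ref{thm:sym}}

By Theorem~\ref{thm:product}, $D$ is irreducible. Suppose its rank is $r\geq2$. Here the faces of a single bidisk need not span the tangent space, so we will compare several bidisks using Proposition~\ref{prop:core}(3).

\subsection{Facts about symmetric domains}

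We use the standard description in~\cite[Sections 3--6]{Lo}. Realize $D$ as the unit ball of the spectral norm on a Jordan triple system $V$, and let $\mathsf L$ be its compact group of linear automorphisms. Fix a frame $e_1,\dots,e_r$ and put $u=e_1+\dots+e_r$ and $e'=u-e_1$. Let $V_0(x)$ denote the Peirce $0$-space of a tripotent $x$. Then $e'\in V_0(e_1)$, and:
\begin{enumerate}
\item[(a)] for $v\in V_0(e_1)$, the spectral norm of $ze_1+v$ is the larger of $\abs z$ and the spectral norm of $v$,
\item[(b)] for $\tau\in\Tb$ there is $k_\tau\in\mathsf L$ which multiplies $e_1$ by $\tau$ and fixes $V_0(e_1)$ pointwise,
\item[(c)] the spaces $k_0V_0(e_1)$, with $k_0\in\mathsf L$ and $k_0u=u$, span $V$.
\end{enumerate}

To see (c), recall that $\mathsf L$ is transitive on ordered frames. So the span contains $V_0(x)$ for every member $x$ of every frame with sum $u$. As $r\geq2$, it contains all members of such frames, and these span the Peirce $2$-space of $u$. It also contains each joint Peirce space $V_{j0}$, because $V_{j0}\subset V_0(e_i)$ for $i\neq j$. These add up to the Peirce $1$-space of $u$, and $V_0(u)=0$.

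\subsection{Averaging over bidisks}

As in the previous section, $\Omega$ is pseudoconvex and the graph of our map is a correspondence with $F$ finite. Apply Lemma~\ref{lem:code} with $d=1$, and Lemma~\ref{lem:peak} with $K=\overline{G(D)}$. Since $D$ is homogeneous, we may assume that $0\notin\Lambda$ and $p=\abs{P(G(0))}>\theta^{1/7}$. Then $df_0$ is invertible.

For $k\in\mathsf L$ put $g_k(z,w)=G(k(ze_1+we'))$. By (a), properness, and Proposition~\ref{prop:conormal}, $g_k$ is admissible. For the same reasons, for a.e.\ $\xi$ the limit of $G(k(t\xi e_1+\cdot))$ on $D\cap V_0(e_1)$ as $t\to1$ is a face. Let $I_N(k)$ be the torus average associated to $g_k$.

Fix $v\in V_0(e_1)$. The function $H(z)=dG_{zke_1}(kv)$ is bounded uniformly in $k$. So~\eqref{eq:tangent} and Proposition~\ref{prop:core}(2) give
\begin{equation}\label{eq:sym1}
\abs{I_N(k)\,df_0(kv)}\leq C(\theta/p)^N\leq C\theta^{N/7}.
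\end{equation}

For $x\in\mathsf Lu$ let $G(\lambda x)$, $\lambda\in\Tb$, denote the radial limits of $z\mapsto G(zx)$, and set
\[
J_N(x)=\int_{\Tb}b_N(G(\lambda x))\,d\lambda .
\]
Since $kk_\tau u=k(\tau e_1+e')$, Proposition~\ref{prop:core}(3) says that
\begin{equation}\label{eq:sym2}
\int_{\Tb}\norm{J_N(kk_\tau u)-I_N(k)}\,d\tau\leq C\theta^{N/7}.
\end{equation}
Now $k_\tau v=v$. By invariance of Haar measure, \eqref{eq:sym1} and \eqref{eq:sym2},
\[
\int_{\mathsf L}\abs{J_N(ku)\,df_0(kv)}\,dk=\int_{\mathsf L}\int_{\Tb}\abs{J_N(kk_\tau u)\,df_0(kv)}\,d\tau\,dk\leq C\theta^{N/7}.
\]
Replacing $k$ by $kk_0$, where $k_0u=u$, gives the same bound with $k_0v$ in place of $v$. By (c), it therefore holds for all vectors in a basis of $V$. Since $df_0$ is invertible and $\mathsf L$ is compact,
\[
\int_{\mathsf L}\norm{J_N(ku)}\,dk\leq C\theta^{N/7}.
\]
On the other hand $J_N(x)e=\int_{\Tb}(\chi P^N)(G(\lambda x))\,d\lambda$, so $\abs{J_N(x)e}\geq p^N-\theta^N$ for every $x\in\mathsf Lu$. As $p>\theta^{1/7}$, this is a contradiction for large $N$. So $D$ has rank one, and $D$ is a ball. \qed

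\end{document}
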